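\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Rc}{\check{R}}
\newcommand{\vt}{\vartheta}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Bethe states of the open XXZ spin-$\frac12$ chain\\ from a single overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zhang, Li, Cao, Yang, Shi and Wang that
the inhomogeneous $T$--$Q$ relation of the XXZ chain with arbitrary boundary
fields has Bethe-type eigenstates. As a function of the inhomogeneities, a Bethe
state obeys exchange and reflection relations, and these determine it from its
overlap with one product state. The overlap is a product of values of $Q$, the
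transfer matrix acts on it by changing the sign of an inhomogeneity, and one
Lagrange interpolation finishes the proof. No commutation relation between gauged
operators, no fusion identity and no separated basis is used. The result holds for
all inhomogeneities, including the homogeneous chain, and comes with an explicit
condition for the state to be nonzero.
\end{abstract}

\section{Introduction}

This paper concerns the eigenvectors of the XXZ chain with a magnetic field of
arbitrary direction at each end,
\begin{equation}\label{H}
H=\sum_{n=1}^{N-1}\big(\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1}
+\cosh\eta\,\sigma^z_n\sigma^z_{n+1}\big)
+\vec h_1\cdot\vec\sigma_1+\vec h_N\cdot\vec\sigma_N .
\end{equation}
Sklyanin \cite{Skl} solved it by the algebraic Bethe ansatz when both fields point
along the $z$ axis. For other directions the total spin is not conserved, and Bethe
ansatz solutions were first found under a constraint relating the two fields
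\cite{Nep,CLSW}. Without the constraint, the eigenvalues are described by the
inhomogeneous $T$--$Q$ relation of the off-diagonal Bethe ansatz \cite{CYSW}, which
also follows from separation of variables (SoV) \cite{KMN}.

Bethe states for such a relation were proposed for the XXX chain in \cite{BC}. For
(\ref{H}), Zhang, Li, Cao, Yang, Shi and Wang \cite{Z} applied $N$ gauged creation
operators to a product state and proved that the result is an eigenstate. Their
proof uses twenty-eight intertwining relations, four commutation relations between
gauged operators, the action of these operators on two vacua, and the SoV basis of
\cite{FKN}. An off-shell relation for such states was conjectured in \cite{BP} and
proved by Avan, Belliard, Grosjean and Pimenta \cite{ABGP}, who combined the
dynamical algebraic Bethe ansatz with the same basis. Later treatments
\cite{KMNT,NT22,NT26} obtain Bethe states by rewriting SoV eigenvectors, again
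within the gauged algebra. The construction of \cite{MN} avoids the gauge
transformation. It gives the eigenvectors by their coordinates in a basis, so
identifying them with products of creation operators is a separate step.

Here we prove the theorem of \cite{Z}, together with the off-shell relation,
directly from the Yang--Baxter and reflection equations and five identities for
two-component vectors. We treat the inhomogeneities as variables. Exchanging them
and changing their signs then reduces the eigenvalue equation to one scalar
equation.

Several ingredients are known. The vectors are the trigonometric form of Baxter's
intertwining vectors \cite{Bax,CLSW}. The exchange and reflection relations come
from the theory of the quantum Knizhnik--Zamolodchikov equations, where it is usual
to recover a solution from one component and to evaluate the transfer matrix at an
inhomogeneity \cite{DZ,GPS,SV,Vla,HL}. The polynomial form of the monodromy matrix
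in Appendix B goes back to \cite{BK}, and interpolation at the inhomogeneities is
the usual last step in SoV and in \cite{ABGP}. Our contribution is to combine them
into a proof that bypasses both the gauged algebra and the SoV basis.

Section 2 recalls the transfer matrix and the $T$--$Q$ relation. Section 3
introduces covariant states and computes how the operators act on their overlap.
The theorem is stated and proved in Section 4, and Section 5 concludes. Two routine
matrix computations are written out in Appendices A and B.

\section{Transfer matrix and $T$--$Q$ relation}

Let $V=\mathbb C^2$, let $P$ be the permutation of $V\otimes V$, and assume
$\sinh\eta\ne0$. We use the matrices \cite{VG,GZ}
\begin{gather}
R(u)=\begin{pmatrix}\sinh(u+\eta)&0&0&0\\0&\sinh u&\sinh\eta&0\\
0&\sinh\eta&\sinh u&0\\0&0&0&\sinh(u+\eta)\end{pmatrix},\\[4pt]
K^-(u)=\begin{pmatrix}p_-e^{u}+r_-e^{-u}&e^{\vt_-}\sinh2u\\
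e^{-\vt_-}\sinh2u&p_-e^{-u}+r_-e^{u}\end{pmatrix},\qquad
\begin{aligned}p_\pm&=\sinh(\alpha_\pm+\beta_\pm),\\
r_\pm&=\sinh(\alpha_\pm-\beta_\pm).\end{aligned}
\end{gather}
The matrix $K^+(u)$ is $K^-(-u-\eta)$ with $(p_-,r_-,\vt_-)$ replaced by
$(-p_+,-r_+,\vt_+)$. Note that $R_{12}=R_{21}$ and $R(0)=\sinh\eta\,P$. The only
facts we quote are the Yang--Baxter and reflection equations,
\begin{align}
R_{12}(u-v)R_{13}(u)R_{23}(v)&=R_{23}(v)R_{13}(u)R_{12}(u-v),\label{YB}\\
R_{12}(u-v)K^-_1(u)R_{12}(u+v)K^-_2(v)&=K^-_2(v)R_{12}(u+v)K^-_1(u)R_{12}(u-v).
\label{RE}
\end{align}
With inhomogeneities $\theta=(\theta_1,\dots,\theta_N)$, the double-row monodromy
matrix and the transfer matrix are
\begin{align}
\U_0(u)&=R_{0N}(u-\theta_N)\cdots R_{01}(u-\theta_1)\,K_0^-(u)\,
R_{01}(u+\theta_1)\cdots R_{0N}(u+\theta_N),\\
t(u)&=\tr_0K_0^+(u)\U_0(u).
\end{align}
At $\theta=0$, the operator $\sinh\eta\,\partial_u\ln t(u)|_{u=0}$ is (\ref{H}) up
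to a constant, with $\alpha_\pm,\beta_\pm,\vt_\pm$ parametrizing the two fields. A
prime will mark an object that belongs to the chain of the first $N-1$ sites, so
\begin{equation}\label{rec}
\U_0(u)=R_{0N}(u-\theta_N)\,\U'_0(u)\,R_{0N}(u+\theta_N).
\end{equation}

It is convenient to work with the variable
\begin{equation}
x=x(u)=\tfrac12\cosh(2u+\eta),\qquad x(u)-x(v)=\sinh(u-v)\sinh(u+v+\eta).
\end{equation}
If $f(u)$ depends only on $x$, we write $f(u)=f[x]$. Given
$\lambda_1,\dots,\lambda_N$, put $x_j=x(\lambda_j)$ and
\begin{gather}
Q(u)=\prod_{j=1}^N(x-x_j),\qquad
\kappa(u)=\sinh2u\,\sinh(2u+2\eta)=4x^2-\cosh^2\eta,\\
k_\pm(u)=-2\sinh(u-\alpha_\pm)\cosh(u-\beta_\pm),\\
A(u)=\prod_{n=1}^N\sinh(u-\theta_n+\eta)\sinh(u+\theta_n+\eta),\\
a(u)=-\frac{\sinh(2u+2\eta)}{\sinh(2u+\eta)}\,k_+(u)k_-(u)A(u),\\
c=\cosh\Sigma-\cosh(\vt_--\vt_+),\qquad
\Sigma=\alpha_++\beta_++\alpha_-+\beta_-+(N+1)\eta .
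\end{gather}
The inhomogeneous $T$--$Q$ relation is $\Lambda(u)=Y(u)/Q(u)$, where
\begin{equation}\label{Y}
Y(u)=a(u)Q(u-\eta)+a(-u-\eta)Q(u+\eta)+2c\,\kappa(u)A(u)A(-u-\eta),
\end{equation}
and the Bethe ansatz equations (BAEs) are
\begin{equation}\label{BAE}
Y(\lambda_j)=0,\qquad j=1,\dots,N .
\end{equation}
These are the conventions of \cite{Z}, except that we write $\vt_\pm$ for
$\theta_\pm$ and have multiplied $t$ and $\Lambda$ by $\sinh^{2N}\eta$.

Appendix B checks the following standard properties. Both $t$ and $Y$ are
polynomials in $x$. The remainder of $t$ modulo $\kappa$ is a multiple of the
identity, and $t(u)=a(u)$ at the zeros $u=0,\frac{i\pi}2$ of $\kappa$. Finally, for
every choice of the $\lambda_j$,
\begin{equation}\label{G}
Y-Q\,t=\kappa\,G,\qquad G\ \text{an operator-valued polynomial in $x$},\quad
\deg G\le2N-1 .
\end{equation}
We say that the $\lambda_j$ are \emph{on shell} if $Q$ divides $G$. Equivalently,
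$\Lambda$ is a polynomial in $x$ and $\kappa$ divides $\Lambda-t$.

Two remarks relate this to the usual hypotheses. First, suppose that the $x_j$ are
distinct and $\kappa(\lambda_j)\neq0$. Then being on shell is the same as
(\ref{BAE}), because $\kappa(\lambda_j)G(\lambda_j)=Y(\lambda_j)$. Second, the roots
are on shell, whether repeated or not, whenever $\Lambda(u)$ is an eigenvalue of
$t(u)$, because $t$ is scalar modulo $\kappa$. This is the situation considered in
\cite{Z}, and it shows that the condition cannot be weakened. For $\cosh\eta\ne0$ it
is enough that $\Lambda$ be entire and agree with $a$ at $u=0,\frac{i\pi}2$, as the
functional relations of \cite{CYSW,Z} require.

\section{Gauge vectors and covariant states}

Define a column vector, a row vector and two constants by
\begin{gather}
X(u)=\begin{pmatrix}e^{-u/2}\\ e^{u/2}\end{pmatrix},\qquad
\Xb(u)=\big(e^{u/2},\,-e^{-u/2}\big),\qquad \Xb(u)X(v)=2\sinh\tfrac{u-v}2,\\
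s_+=\alpha_++\beta_+-\vt_+,\qquad s_-=\alpha_-+\beta_--\vt_-+i\pi .
\end{gather}
Let $\widetilde K_1(u)=\tr_0K_0^+(u)R_{01}(2u)P_{01}$. The five identities we need,
verified in Appendix A, are
\begin{align}
R_{12}(u-v)\,X_1(u+\eta)X_2(v)&=\sinh(u-v+\eta)\,X_1(u)X_2(v+\eta),\label{L1}\\
\Xb_1(u+\eta)\Xb_2(v)\,R_{12}(u-v)&=\sinh(u-v+\eta)\,\Xb_1(u)\Xb_2(v+\eta),
\label{L2}\\
\Xb_1(u)\,R_{12}(u-v)\,X_2(v)&=\sinh(u-v)\,X_2(v-\eta)\Xb_1(u+\eta),\label{L3}\\
K^-(u)\,X(s_--u)&=k_-(u)\,X(s_-+u),\label{L4}\\
\Xb(s_+-u)\,\widetilde K(u)&=-\sinh(2u+2\eta)\,k_+(u)\,\Xb(s_++u).\label{L5}
\end{align}
The creation operator, the reference state and a family of left product states are
\begin{gather}
C_\gamma(u)=\frac{\Xb_0(\gamma+u)\,\U_0(u)\,X_0(\gamma-u)}{\sinh2u},\\
|\Omega\rangle=\bigotimes_{n=1}^NX\big(\theta_n+s_--(n-1)\eta\big),\qquad
\langle\omega_s|=\bigotimes_{n=1}^N\Xb\big(\theta_n+s-(N-n)\eta\big).
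\end{gather}
We abbreviate $\langle\omega|=\langle\omega_{s_+}|$. The operator $C_\gamma(u)$ is a
polynomial in $x$ (Appendix B). On the empty chain, where $\U=K^-$, it is the number
\begin{equation}\label{rho}
\rho(\gamma)=2p_-+2\sinh(\gamma+\vt_-).
\end{equation}
By (\ref{rec}), (\ref{L2}) and (\ref{L3}),
\[
\Xb_N(\theta_N+s)\,C_{s+\eta}(u)
=\sinh(u-\theta_N+\eta)\sinh(u+\theta_N)\;C'_s(u)\,\Xb_N(\theta_N+s+2\eta).
\]
Removing the sites one at a time in this way gives
\begin{equation}\label{omC}
\langle\omega_s|\,C_{s+\eta}(u)=\rho\big(s+(1-N)\eta\big)\,b[x]\,
\langle\omega_{s+2\eta}|,\qquad b[x]=\prod_{n=1}^N\big(x-x(-\theta_n)\big).
\end{equation}

Now regard $\theta$ as a variable. Let $\Rc_n(u)=P_{n,n+1}R_{n,n+1}(u)$, and let
$\theta^{(n)}$ be $\theta$ with $\theta_n$ and $\theta_{n+1}$ exchanged. We call an
entire function $\phi(\theta)\in V^{\otimes N}$ \emph{covariant} if
\begin{align}
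\Rc_n(\theta_n-\theta_{n+1})\,\phi(\theta)
&=\sinh(\theta_n-\theta_{n+1}+\eta)\,\phi(\theta^{(n)}),\qquad 1\le n<N,\label{C1}\\
K_1^-(\theta_1)\,\phi(-\theta_1,\theta_2,\dots,\theta_N)
&=k_-(\theta_1)\,\phi(\theta).\label{C2}
\end{align}
This notion has three immediate properties.
\begin{itemize}
\item[(a)] $|\Omega\rangle$ is covariant, by (\ref{L1}) and (\ref{L4}).
\item[(b)] By (\ref{YB}) and (\ref{RE}) respectively, every entry $O(\theta)$ of the
$2\times2$ matrix $\U_0(u)$ satisfies
\begin{align*}
\Rc_n(\theta_n-\theta_{n+1})\,O(\theta)&=O(\theta^{(n)})\,\Rc_n(\theta_n-\theta_{n+1}),\\
K_1^-(\theta_1)\,O(-\theta_1,\theta_2,\dots,\theta_N)&=O(\theta)\,K_1^-(\theta_1).
\end{align*}
Hence, at fixed $u$, the operators $t(u)$ and $C_\gamma(u)$ preserve covariance. So
does the scalar $Y(u)$, which is even and symmetric in the $\theta_n$.
\item[(c)] If $\phi$ is covariant, then $\langle\omega|\phi\rangle$ is a symmetric
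function of $\theta$. Indeed, (\ref{L2}) gives
$\langle\omega(\theta^{(n)})|\Rc_n(\theta_n-\theta_{n+1})
=\sinh(\theta_n-\theta_{n+1}+\eta)\langle\omega(\theta)|$.
\end{itemize}
The next two lemmas show that this overlap determines the state, and how $t$ acts
on it.

\begin{lemma}\label{unique}
Suppose that $\rho(s_++(2n-N-1)\eta)\neq0$ for $n=1,\dots,N$. If $\phi$ is covariant
and $\langle\omega|\phi\rangle=0$ for all $\theta$, then $\phi=0$.
\end{lemma}

\begin{proof}
We first prove the following by induction on $n$.
\begin{quote}
$(*)$ If $\phi$ is covariant on $n$ sites, $\Xb_n(\theta_n+s)\phi=0$ identically,
and $\rho(s+(n-1)\eta)\ne0$, then $\phi=0$.
\end{quote}
The kernel of $\Xb(v)$ is spanned by $X(v)$, so $\phi=\chi\otimes X(\theta_n+s)$
with $\chi$ entire. If $n=1$, applying $\Xb(\theta_1+s)$ to (\ref{C2}) gives
$\sinh2\theta_1\,\rho(s)\,\chi(-\theta_1)=0$, so $\chi=0$. If $n>1$, then $\chi$ is
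covariant on $n-1$ sites for each fixed $\theta_n$. Apply $\Xb_n(\theta_{n-1}+s)$ to
(\ref{C1}) for the last two sites. The right side vanishes, and by (\ref{L3}) the
left side is
\[
\sinh(\theta_{n-1}-\theta_n)\,\big(\Xb_{n-1}(\theta_{n-1}+s+\eta)\chi\big)\otimes
X(\theta_n+s-\eta).
\]
Thus $\Xb_{n-1}(\theta_{n-1}+s+\eta)\chi=0$, and $\chi=0$ by induction. This proves
$(*)$.

Let $\phi_n$ be $\phi$ contracted with the last $N-n$ factors of $\langle\omega|$.
For fixed $\theta_{n+1},\dots,\theta_N$ it is covariant on $n$ sites, and
$\phi_{n-1}=\Xb_n(\theta_n+s_+-(N-n)\eta)\phi_n$. Since $\phi_0=0$, statement $(*)$
gives in turn $\phi_1=0,\dots,\phi_N=\phi=0$.
\end{proof}

\begin{lemma}\label{flip}
If $\phi$ is covariant, then for $n=1,\dots,N$
\begin{equation}\label{tflip}
\langle\omega|\,t(-\theta_n)\,|\phi\rangle
=a(-\theta_n)\,\Big(\langle\omega|\phi\rangle\Big|_{\theta_n\to-\theta_n}\Big).
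\end{equation}
\end{lemma}

\begin{proof}
By (b) and (c), $\langle\omega|\phi\rangle$ and $\langle\omega|t(u)|\phi\rangle$ are
symmetric in $\theta$ at fixed $u$, and so is $a(u)$. We may therefore take $n=N$.
Put $u=-\theta_N$. The last factor in (\ref{rec}) is then $\sinh\eta\,P_{0N}$, so
$t(u)=\sinh\eta\,\widetilde K_N(u)\,\U'_N(u)$, where
\[
\U'_N(u)=\Rc_{N-1}(u-\theta_{N-1})\cdots\Rc_1(u-\theta_1)\,K_1^-(u)\,
\Rc_1(u+\theta_1)\cdots\Rc_{N-1}(u+\theta_{N-1}).
\]
By (\ref{C1}) and (\ref{C2}), these factors move the argument $\theta_N$ of $\phi$
to the first position, change its sign, and move it back. Hence
\[
\U'_N(u)\,\phi(\theta)=k_-(u)A'(u)\,\phi(\theta_1,\dots,\theta_{N-1},-\theta_N).
\]
By (\ref{L5}), $\widetilde K_N(u)$ changes the sign of $\theta_N$ in
$\langle\omega|$ and contributes the factor $-\sinh(2u+2\eta)k_+(u)$. Since
$A(u)=\sinh\eta\,\sinh(2u+\eta)A'(u)$ at $u=-\theta_N$, the scalar factors multiply
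to $a(u)$.
\end{proof}

\section{Bethe states}

The Bethe state is
\begin{equation}\label{Psi}
|\Psi\rangle=C_{s_++\eta}(\lambda_1)\,C_{s_++3\eta}(\lambda_2)\cdots
C_{s_++(2N-1)\eta}(\lambda_N)\,|\Omega\rangle .
\end{equation}
Up to a scalar factor, this is the state in Section 4 of \cite{Z}. The generator
$\overline{\mathscr C}_m(u|\alpha)$ used there is a scalar multiple of
$C_{(\alpha+m)\eta}(u)$. The two gauge choices made there are
$(\alpha^{(l)}+m^{(l)})\eta=s_++\eta$ and $(\alpha^{(r)}+m^{(r)}+N)\eta=s_-$.

For fixed $\lambda_j$, the state (\ref{Psi}) is covariant by (a) and (b). Applying
(\ref{omC}) $N$ times and then evaluating $\langle\omega_{s_++2N\eta}|\Omega\rangle$
site by site, we find
\begin{equation}\label{overlap}
\langle\omega|\Psi\rangle=\nu\prod_{j=1}^Nb[x_j]=(-1)^N\nu\prod_{n=1}^NQ(-\theta_n).
\end{equation}
Here the constant
\begin{equation}\label{nu}
\nu=\prod_{n=1}^N2\rho\big(s_++(2n-N-1)\eta\big)\,
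\sinh\frac{s_+-s_-+(N+2n-1)\eta}2
\end{equation}
depends neither on $\theta$ nor on the $\lambda_j$. It vanishes only for a discrete
set of values of $\vt_+$.

\begin{theorem}
Let the boundary parameters and the inhomogeneities be arbitrary, and let
$\lambda_1,\dots,\lambda_N$ be on shell. This holds in particular if they solve the
BAEs with distinct $x_j$ and $\kappa(\lambda_j)\ne0$, or if $\Lambda=Y/Q$ is an
eigenvalue of $t$. Then
\[
t(u)|\Psi\rangle=\Lambda(u)|\Psi\rangle\qquad\text{for all }u .
\]
Moreover, $|\Psi\rangle\neq0$ whenever $\nu\prod_nQ(-\theta_n)\ne0$.
\end{theorem}

\begin{proof}
The last statement is immediate from (\ref{overlap}). For the first, we begin with
arbitrary distinct $x_0,x_1,\dots,x_N$, not assumed on shell. Let $|\Psi_j\rangle$
be the state (\ref{Psi}) built on these points with $x_j$ omitted, so that
$|\Psi_0\rangle=|\Psi\rangle$. Let $Q$ and $G$ be built on $x_1,\dots,x_N$ as
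before. We claim that
\begin{equation}\label{E}
|E_G\rangle:=\sum_{j=0}^N\frac{G[x_j]\,|\Psi_j\rangle}{\prod_{k\ne j}(x_j-x_k)}=0 .
\end{equation}
By continuity we may assume that $\nu\ne0$ and that all $\kappa[x_j]\ne0$. The state
$|E_G\rangle$ is covariant by (b). By Lemma \ref{unique} it is therefore enough to
show that $\langle\omega|E_G\rangle=0$, and we may do so for generic $\theta$.

Consider the scalar polynomial $g[x]=\langle\omega|G[x]|\Psi\rangle$, of degree at
most $2N-1$. At $u=-\theta_n$ we have $A(-u-\eta)=0$, so only the first term of
(\ref{Y}) survives. On the other hand, we can insert (\ref{overlap}) into Lemma
\ref{flip}. The two results are
\[
Y(-\theta_n)=a(-\theta_n)Q(\theta_n),\qquad
\langle\omega|t(-\theta_n)|\Psi\rangle
=a(-\theta_n)\frac{Q(\theta_n)}{Q(-\theta_n)}\,\langle\omega|\Psi\rangle .
\]
By (\ref{G}), $g$ thus vanishes at the $N$ zeros of $b$. Hence $g=b\,h$, where $h$
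is a polynomial of degree at most $N-1$.

For $j\ge1$ the operator $G[x_j]=Y[x_j]/\kappa[x_j]$ is a scalar, and
(\ref{overlap}) gives
$b[x_j]\langle\omega|\Psi_j\rangle=b[x_0]\langle\omega|\Psi\rangle$. It follows that
$\langle\omega|G[x_j]|\Psi_j\rangle=b[x_0]\,h[x_j]$, which also holds for $j=0$.
Therefore
\[
\langle\omega|E_G\rangle=b[x_0]\sum_{j=0}^N\frac{h[x_j]}{\prod_{k\ne j}(x_j-x_k)}=0,
\]
because by Lagrange's formula the sum is the coefficient of $x^N$ in $h$. This
proves (\ref{E}).

On shell we have $G=Q\Delta$ with $\kappa\Delta=\Lambda-t$. If the $x_j$ are
distinct, the terms $j\ge1$ of (\ref{E}) vanish and the term $j=0$ reads
$\Delta[x_0]|\Psi\rangle=0$. This is the eigenvalue equation.

It remains to allow repeated roots. The overlap (\ref{overlap}) is symmetric in the
$x_j$, so $|\Psi\rangle$ is a symmetric polynomial in them, by Lemma \ref{unique}
if $\nu\neq0$ and by continuity otherwise. For any fixed operator-valued polynomial
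$G$, the sum $|E_G\rangle$ is then symmetric in $x_0,\dots,x_N$ with at most simple
poles at $x_j=x_k$. It is therefore a polynomial in these variables, and it is
linear in $G$. So (\ref{E}) extends by continuity to coinciding points, and so does
the identity $|E_{Q\Delta}\rangle=\Delta[x_0]|\Psi\rangle$ for any fixed polynomial
$\Delta$. Together they again give $\Delta[x_0]|\Psi\rangle=0$.
\end{proof}

Identity (\ref{E}) holds for all $\theta$, so the homogeneous chain needs no limit
of Bethe roots. At $\theta=0$ the nonvanishing condition is $\nu\,Q(0)\ne0$. Thus,
if $\nu\neq0$, every solution of the BAEs with distinct $x_j$ and
$\kappa(\lambda_j)\ne0$ gives a nonzero eigenvector of (\ref{H}). Some such
condition is needed: if a $\sinh$ factor in (\ref{nu}) vanishes and no factor $\rho$
does, Lemma \ref{unique} shows that (\ref{Psi}) vanishes identically.

With $x_0=x(u)$, identity (\ref{E}) can also be written as
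\begin{equation}
t(u)|\Psi\rangle=\Lambda(u)|\Psi\rangle+\sum_{j=1}^N
\frac{\kappa(u)}{\kappa(\lambda_j)}\,
\frac{Y(\lambda_j)}{\prod_{0\le k\le N,\;k\ne j}(x_j-x_k)}\,|\Psi_j\rangle .
\end{equation}
This is the off-shell relation first proved in \cite{ABGP}, in the present
normalization.

\section{Conclusions}

The proof replaces a covariant state by the symmetric function
$\langle\omega|\phi\rangle$. The Bethe state becomes a multiple of
$\prod_nQ(-\theta_n)$, and $t(-\theta_n)$ becomes the sign change of $\theta_n$
followed by multiplication by $a(-\theta_n)$. At these $N$ points the eigenvalue
equation is the $T$--$Q$ relation itself. The inhomogeneous term vanishes there, and
its only role is to give the degree bound in (\ref{G}). Lemma \ref{unique} does the
job that the SoV basis does in \cite{Z,ABGP}, without constructing that basis or
acting on it with gauged operators.

The substitution $(\alpha,\beta)\to(-\alpha,i\pi-\beta)$ at either end of the chain
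leaves $K^\pm$ unchanged, so the theorem also covers the three further families of
Bethe states mentioned in \cite{Z}. Whether every eigenvalue has the form $Y/Q$ is a
separate question. It is treated in \cite{KMN}, and we have not used the answer.

\appendix
\section*{Appendix A: The five local identities}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

All five identities follow from the addition formula
\begin{equation}\label{add}
\sinh(y+z)=e^{\mp z}\sinh y+e^{\pm y}\sinh z .
\end{equation}
Put $w=u-v$. In (\ref{L1}) and (\ref{L2}), the components with equal spins agree
trivially, and the other two are (\ref{add}) with $(y,z)=(w,\eta)$. The left side of
(\ref{L3}), as a matrix from space 1 to space 2, is
\[
\begin{pmatrix}
e^{w/2}\sinh(w+\eta)-e^{-w/2}\sinh\eta&-e^{-(u+v)/2}\sinh w\\
e^{(u+v)/2}\sinh w&e^{w/2}\sinh\eta-e^{-w/2}\sinh(w+\eta)\end{pmatrix}.
\]
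By (\ref{add}) its diagonal entries are $\pm e^{\pm(w/2+\eta)}\sinh w$, so it equals
the right side.

At either boundary, omitting the label of the boundary, (\ref{add}) gives
\begin{equation}\label{kk}
k(u)=r-\sinh(2u-\alpha-\beta)=r+p\,e^{\pm2u}-e^{\pm(\alpha+\beta)}\sinh2u .
\end{equation}
The two components of (\ref{L4}) are the two cases of (\ref{kk}). Finally,
$\widetilde K$ has off-diagonal entries $\sinh2u\,K^+_{ij}$ and diagonal entries
$\sinh(2u+\eta)K^+_{ii}+\sinh\eta\,K^+_{jj}$, where $j\ne i$. By (\ref{add}) with
$(y,z)=(2u+\eta,\eta)$,
\[
\widetilde K(u)=-\sinh(2u+2\eta)
\begin{pmatrix}p_+e^{-u}+r_+e^{u}&e^{\vt_+}\sinh2u\\
e^{-\vt_+}\sinh2u&p_+e^{u}+r_+e^{-u}\end{pmatrix}.
\]
The two components of (\ref{L5}) are again the two cases of (\ref{kk}).

\section*{Appendix B: Polynomial properties}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Define operators $W_\pm$ and $F_\pm$ by
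\begin{equation}\label{form}
\U(u)=\begin{pmatrix}e^uW_++e^{-u}W_-&\sinh2u\,F_+\\
\sinh2u\,F_-&e^uW_-+e^{-u}W_+\end{pmatrix}.
\end{equation}
For $N=0$ they are $W_+=p_-$, $W_-=r_-$ and $F_\pm=e^{\pm\vt_-}$. Write
$\mathsf a_\pm=\sinh(u\pm\theta_N+\eta)$, $\mathsf b_\pm=\sinh(u\pm\theta_N)$ and
$\mathsf c=\sinh\eta$. As matrices on site $N$, (\ref{rec}) gives
\[
\U_{11}=\begin{pmatrix}\mathsf a_-\mathsf a_+\U'_{11}&\mathsf c\,\mathsf a_-\U'_{12}\\
\mathsf c\,\mathsf a_+\U'_{21}&\mathsf b_-\mathsf b_+\U'_{11}+\mathsf c^2\U'_{22}
\end{pmatrix},\quad
\U_{12}=\begin{pmatrix}\mathsf a_-\mathsf b_+\U'_{12}&0\\
\mathsf c(\mathsf b_-\U'_{11}+\mathsf b_+\U'_{22})&\mathsf a_+\mathsf b_-\U'_{12}
\end{pmatrix}.
\]
The entries $\U_{22}$ and $\U_{21}$ follow by exchanging the labels $1$ and $2$ in
both spaces. Substituting (\ref{form}), with the Pauli matrices acting on site $N$,
we get
\begin{align}
F_\pm&=\big(x-\tfrac12\cosh(2\theta_N\mp\eta\sigma^z)\big)F'_\pm
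+\mathsf c\,\sigma^\mp\big(e^{-\theta_N}W'_\pm+e^{\theta_N}W'_\mp\big),\\
2W_\pm&=\big(2x\,e^{\pm\eta\sigma^z}-\cosh2\theta_N\big)W'_\pm
\pm\mathsf c\,\sigma^ze^{\pm\eta\sigma^z}W'_\mp\notag\\
&\quad+\mathsf c\big(2x\,e^{-\theta_N}-e^{\theta_N}\cosh\eta\big)\sigma^\pm F'_\pm
+\mathsf c\big(2x\,e^{\theta_N}-e^{-\theta_N}\cosh\eta\big)\sigma^\mp F'_\mp .
\label{Wrec}
\end{align}
By induction, $W_\pm$ and $F_\pm$ are polynomials in $x$ of degree at most $N$, and
$F_\pm=e^{\pm\vt_-}x^N+\cdots$. Therefore
$C_\gamma=2W_++e^\gamma F_+-e^{-\gamma}F_-$ and
\begin{equation}\label{tpoly}
t=-4x(r_+W_++p_+W_-)-2\cosh\eta\,(p_+W_++r_+W_-)
-\kappa\big(e^{\vt_+}F_-+e^{-\vt_+}F_+\big)
\end{equation}
are polynomials in $x$, and $t=-8\cosh(\vt_--\vt_+)\,x^{N+2}+\cdots$.

Next, let $f(u)=\sinh(2u+\eta)a(u)Q(u-\eta)$, a Laurent polynomial in $e^{2u}$. The
first two terms of (\ref{Y}) add up to $\big(f(u)-f(-u-\eta)\big)/\sinh(2u+\eta)$,
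which is a polynomial in $x$. The third term is $8c\,x^{2N+2}+\cdots$, since
$A(u)A(-u-\eta)=\prod_n(x-x(\theta_n))(x-x(-\theta_n))$. As $u\to\pm\infty$ we have
$a(u)Q(u-\eta)\sim-4e^{\mp\Sigma}x^{2N+2}$. Hence
\[
Y=8(c-\cosh\Sigma)\,x^{2N+2}+\cdots=-8\cosh(\vt_--\vt_+)\,x^{2N+2}+\cdots ,
\]
and $\deg(Y-Qt)\le2N+1$.

Finally, take $u=0$ or $u=\frac{i\pi}2$, that is, $2x=\pm\cosh\eta$. There
(\ref{Wrec}) reduces to
\[
W_+\pm W_-=\tfrac12(\pm\cosh2\eta-\cosh2\theta_N)(W'_+\pm W'_-),
\]
so $W_+\pm W_-=(p_-\pm r_-)A(u)$. Then (\ref{tpoly}) gives
\[
t(u)=-2\cosh\eta\,(p_+\pm r_+)(p_-\pm r_-)A(u)=a(u).
\]
At the same two points $a(-u-\eta)=\kappa(u)=0$ and $Q(u-\eta)=Q(u)$, so $Y=Qa=Qt$.
If $\cosh\eta\neq0$, these points are the two simple zeros of $\kappa[x]$. So $t$ is
scalar modulo $\kappa$, and $\kappa$ divides $Y-Qt$. Both statements persist at
$\cosh\eta=0$, because the quotient and the remainder of a division by
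$4x^2-\cosh^2\eta$ are continuous in $\eta$. This proves (\ref{G}).

\end{document}
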